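\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\begin{document}
\title{Local equivalences between pseudoconcave CR manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

In more than one complex variable, a small piece of a real-analytic submanifold often determines all of it. The model statement is due to Poincar\'e \cite{po}, Tanaka \cite{ta} and Alexander \cite{al}: a local biholomorphism of a sphere in $\PP^n$, $n>1$, is a projective linear transformation. Tanaka's version covers all nondegenerate hyperquadrics.

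This theorem has been generalized in two directions. The first keeps the Levi form definite. Pinchuk \cite{pi} showed that a local equivalence between nonspherical strictly pseudoconvex real-analytic hypersurfaces continues along all paths if the target is compact; see also \cite{vi}. Definiteness is essential in these arguments.

The second direction keeps the target algebraic. It starts with the algebraicity theorem of Webster \cite{we}, extended to arbitrary codimension in \cite{ber}, and includes the continuation theorems of \cite{sh}, \cite{hs} and \cite{sv}. Hill and Shafikov \cite{hs} applied their theorem to compact generic pseudoconcave submanifolds $M,M'\subset\PP^n$ with locally injective Segre maps. They proved that a local equivalence from $M$ to $M'$ is linear if $M$ is simply connected and $M'$ is real-algebraic. Nemirovski and Shafikov \cite[\S4.3]{ns} treated hypersurfaces with arbitrary fundamental group, again with an algebraic target. Algebraicity makes the Segre varieties of the target global objects, and all these proofs depend on that. Hill and Shafikov asked whether continuation is still possible for real-analytic targets.

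We answer this question for pseudoconcave manifolds, in any codimension, when the Segre map of the target is locally injective. Continuation holds if the target is generic in $\PP^N$ or simply connected, and it can fail otherwise. Consequently the theorem of Poincar\'e and Tanaka is true for \emph{all} compact real-analytic hypersurfaces in $\PP^n$ with nondegenerate indefinite Levi form: every local equivalence between two of them is projective linear.

The proof does not continue the Segre varieties of the target. We show instead that, modulo a commutative algebraic group, all continuations of the map lie in one subanalytic set, and then remove the singularities stratum by stratum.

The results are stated in Section 2. Section 3 collects background and the extension properties of pseudoconcave manifolds. Section 4 treats infinitesimal automorphisms. The subanalytic set is constructed in Section 5, and the continuation in Section 6. Section 7 contains the applications in projective space.

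\section{Statement of Results.}

\subsection{Analytic Continuation}
The CR manifolds $M$ and $M'$ are always connected, real-analytic and of type $(m,d)$ with $m,d>0$. We put $n=m+d$. By \cite{af} we may regard them as generic submanifolds of $n$-dimensional complex manifolds $X$ and $X'$. If $M'$ is a CR submanifold of $\PP^N$, then $X'$ is a locally closed submanifold of $\PP^N$, and $M'$ is generic in $\PP^N$ exactly when $N=n$.

A CR manifold is \emph{pseudoconcave} if its Levi form in every nonzero characteristic codirection has eigenvalues of both signs. A \emph{local equivalence} from $M$ to $M'$ is a germ of a real-analytic CR diffeomorphism, identified with its biholomorphic extension. The \emph{Segre map} sends a point $w$ to its Segre variety $Q_w$. It is locally injective, for instance, near a Levi nondegenerate manifold.

\begin{theorem}\label{t1}
Let $M$ be a pseudoconcave CR manifold, and let $M'\subset\PP^N$ be a compact pseudoconcave CR submanifold with locally injective Segre map. Suppose that $M'$ is generic in $\PP^N$ or simply connected. Let $f$ be a local equivalence from $M$ to $M'$.
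\begin{enumerate}
\item The germ $f$ continues along every path in $M$ as a meromorphic map to $\PP^N$.
\item If $M'$ is generic in $\PP^N$ and the Segre map of $M$ is locally injective, then every germ so obtained is a local equivalence.
\end{enumerate}
\end{theorem}

The source need not be compact or projective. The proof also gives (1) if, instead of being generic or simply connected, $M'$ has no nonzero local infinitesimal automorphisms.

Some global condition on $M'$ is necessary. Let $L_0$ be a Hermitian line bundle of degree one with invariant curvature on the curve $\C/(\mathbb Z+i\mathbb Z)$, and let $L=L_0\boxtimes L_0^{-1}$. The unit circle bundle $M'$ of $L$ is a compact hypersurface in the projective manifold $\PP(L\oplus\mathcal O)$. Over $\C^2$ its equation is $|t|^2=\exp\pi(|z_1|^2-|z_2|^2)$. The substitution $t=\exp(-i\pi w/2)$ gives a local equivalence from the hyperquadric
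\[
\im w=|z_1|^2-|z_2|^2
\]
to $M'$. This map is not rational. By Lemma \ref{rat} below, it cannot be continued along all paths in the closure of the hyperquadric in $\PP^3$. In the strictly pseudoconvex case a similar failure is known from \cite{bs}. Some nondegeneracy is necessary too, since $M_0\times\PP^1$ admits arbitrary local biholomorphisms of the second factor.

Here is the plan of the proof. Infinitesimal automorphisms satisfy a linear equation, so they can be continued along $M'$ without any algebraicity. In a suitable embedding they turn out to be linear vector fields, and their center generates a semialgebraic group $A$. We write $f=h\cdot\psi$, where $h$ takes values in the complexification of $A$ and $\psi$ does not change when $f$ is composed with an element of $A$. A dimension count shows that $\psi$, the form $h^{-1}dh$ and the class of $h$ modulo $A$ are finite-valued subanalytic functions on $M$. This count plays the role of Gromov's Frobenius theorem for rigid geometric structures \cite{gr}, \cite{me}.

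The singularities of these functions are of three kinds. Those along generic submanifolds are removed by Puiseux expansion. Along complex hypersurfaces $h$ might have essential singularities or infinite monodromy, as happens in the example, but the subanalyticity of $h$ modulo $A$ excludes both. What remains has codimension three and is removed by analytic discs. For other results on subanalytic CR functions see \cite{as}.

We do not treat sources which are minimal but not pseudoconcave, or targets whose Segre map branches.

\subsection{Pseudoconcave submanifolds of projective space}

\begin{theorem}\label{t2}
Let $M,M'\subset\PP^n$ be compact generic pseudoconcave real-analytic submanifolds, and let the Segre map of $M'$ be locally injective. Let $f$ be a local equivalence from $M$ to $M'$.
\begin{enumerate}
\item[(a)] The germ $f$ is rational.
\item[(b)] If the Segre map of $M$ is also locally injective, then $f$ extends to a linear automorphism of $\PP^n$ which maps $M$ onto $M'$.
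\end{enumerate}
\end{theorem}

This removes both algebraicity and simple connectivity from the theorem of Hill and Shafikov quoted in the introduction.

\begin{corollary}\label{c}
Let $M,M'\subset\PP^n$ be compact real-analytic hypersurfaces with nondegenerate indefinite Levi forms. The germs $(M,p)$ and $(M',p')$ are CR equivalent if and only if some element of $PGL_{n+1}(\C)$ maps $M$ onto $M'$ and $p$ to $p'$. Every equivalence of the germs is induced by such an element.
\end{corollary}

The corollary applies, for example, to all small real-analytic perturbations of an indefinite hyperquadric. For submanifolds which are not generic we obtain a form of Webster's theorem in which neither manifold is algebraic.

\begin{theorem}\label{t3}
Let $M'$ be as in Theorem \ref{t1}, and let $M$ be a compact simply connected pseudoconcave CR submanifold of a projective space. Then the graph of any local equivalence from $M$ to $M'$ lies in an algebraic variety of dimension $n$.
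\end{theorem}

Such a map need not be rational in the ambient coordinates. The hyperquadric $M'=\{|z_0|^2+|z_1|^2=2|z_2|^2+2|z_3|^2\}$ embeds in the quotient of $\PP^3$ by the involution exchanging $(z_0,z_1)$ and $(z_2,z_3)$, and the inverse of this embedding is not rational on the quotient. For this reason we have quoted the results of \cite{hs} for generic sources only.

\section{Segre varieties, subanalytic sets and analytic discs.}

The facts in this paragraph and the next can be found in \cite{book}. Locally $M$ is given by $\rho(z,\bar z)=0$, where $\rho=(\rho_1,\dots,\rho_d)$. Its complexification and its Segre varieties are
\[
\cM=\{(z,\zeta):\rho(z,\zeta)=0\},\qquad Q_w=\{z:\rho(z,\bar w)=0\}.
\]
In suitable neighborhoods the $Q_w$ are connected complex manifolds of dimension $m$. A holomorphic map $f$ with $f(M)\subset M'$ sends $Q_w$ into $Q'_{f(w)}$. A generic real-analytic submanifold is a uniqueness set for holomorphic functions, and real-analytic CR functions on it extend holomorphically.

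One calls $M$ \emph{finitely nondegenerate} at $p$ if the vectors $\partial_z\rho_j(p,\zeta)$ and their derivatives of all orders along $\{\rho(p,\zeta)=0\}$ span $\C^n$ at $\zeta=\bar p$. If this holds at one point, or if the Segre map is injective near one point, then it holds outside a proper real-analytic subset of $M$. Pseudoconcave manifolds are of finite type.

We call a set or a map \emph{definable} if it is globally subanalytic. We use the standard properties of this class \cite{vdm}, \cite{va}: stability under first order definitions, finite decompositions into analytic cells, the formula for the dimension of fibres, and the {\L}ojasiewicz inequality. We also need Paw{\l}ucki's version of Puiseux's theorem \cite{pa}, \cite[\S1.8]{va}:
\begin{enumerate}
\item[(P)] Let $\Sigma$ be a definable analytic manifold and $w$ a definable function on $\Sigma\times(0,1)$. There are an integer $e\ge1$ and a closed nowhere dense definable set $Z\subset\Sigma$ such that, near each point of $(\Sigma\setminus Z)\times\{0\}$, the function $w(y,s^e)$ is an analytic function divided by a power of $s$.
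\end{enumerate}
The complement in a ball of a closed definable set of codimension at least two is connected. If the codimension is at least three, it is simply connected.

For the rest of this section $M$ is pseudoconcave, and $HM$ is its holomorphic tangent bundle.

\begin{lemma}\label{strata}
Let $\Sigma\subset M$ be a real-analytic submanifold of codimension one or two. Near each point of a dense open subset of $\Sigma$, definable if $\Sigma$ is, one of the following holds:
\begin{enumerate}
\item[(a)] $\Sigma$ is generic in $X$;
\item[(b)] $\Sigma$ has codimension two and $\Sigma=M\cap\{t=0\}$, where $t$ is holomorphic, $dt|_{HM}\ne0$, and $\Sigma$ is generic in $\{t=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $HM+T\Sigma\ne TM$ on an open subset of $\Sigma$. On a smaller one there is a nonvanishing characteristic form $\theta$ whose pull-back to $\Sigma$ is zero. Then $d\theta$ vanishes on $T\Sigma\cap HM$, which has real codimension at most one in $HM$. So $d\theta|_{HM}$ has real rank at most two. By pseudoconcavity this rank is at least four, a contradiction.

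Thus we may assume that $HM+T\Sigma=TM$. Where $T\Sigma\cap HM$ is not a complex subspace, a count of dimensions gives (a). On an open set where it is complex, $\Sigma$ has codimension two and CR dimension $m-1$, so it is generic in a smooth complex hypersurface $\{t=0\}$. If $dt$ vanished on $HM$, it would vanish on $TM$, which is impossible since $M$ is generic. Hence $t|_M$ is a submersion to $\C$, and (b) holds.
\end{proof}

\begin{lemma}\label{discs}
Let $q\in M$. There is a continuous family of nonconstant analytic discs $D_{p,r,b}$ attached to $M$, where $p\in M$ is near $q$, $0<r<r_0$ and $b$ lies in a Euclidean ball, with the following properties. The disc $D_{p,r,b}$ has center $p$ and diameter $O(r)$. The map $(r,b,\lambda)\mapsto D_{p,r,b}(\lambda)$, $|\lambda|=1$, is a $C^1$ submersion to $M$.
\end{lemma}

\begin{proof}
Choose coordinates $(z,w)\in\C^m\times\C^d$ centered at $p$ and depending analytically on $p$, in which $M$ is given by $\im w=\phi_p(z,\re w)$ with
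\[
\phi_p(z,x)=\cL_p(z,z)+O(|z|^3+|z||x|+|x|^2).
\]
Here $\cL_p$ is the vector-valued Levi form. A dilation replaces $\phi_p$ by $r^{-2}\phi_p(rz,r^2x)$. This function is analytic in all variables, and for $(p,r)=(q,0)$ it defines the quadric $\im w=\cL(z,z)$, where $\cL=\cL_q$.

By pseudoconcavity the convex hull of the values $\cL(z,z)$ is $\R^d$. So there are vectors $a^0_2,a^0_4,\dots,a^0_{2k}$ which span $\C^m$ and satisfy $\sum\cL(a^0_j,a^0_j)=0$. Put $a^0_j=0$ for odd $j$. For $(p,r,a)$ near $(q,0,a^0)$, the implicit function theorem applied to Bishop's equation in $C^{1,1/2}$ gives an attached disc with
\[
z(\lambda)=\sum_{j=1}^{2k+1}a_j\lambda^j,\qquad \re w(0)=0,
\]
depending smoothly on the parameters. For the quadric,
\[
w(\lambda)=i\sum_j\cL(a_j,a_j)+2i\sum_{j>l}\cL(a_j,a_l)\lambda^{j-l}.
\]

We claim that for the quadric and $|\lambda|=1$ the map
\begin{equation}\label{subm}
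a\mapsto(\im w(0),\,z(\lambda),\,\re w(\lambda))
\end{equation}
is a submersion at $a^0$. Variations of the even coefficients change $\im w(0)$ by $2\re\sum\cL(\dot a_j,a_j^0)$, and these vectors fill $\R^d$. For odd $j$ and $\beta\in\C^m$, the variation $\dot a_j=\beta\lambda^{-j}$ fixes $w(0)$ to first order and changes $z(\lambda)$ by $\beta$. For even $l$, the difference of these variations for $j=l+1$ and $j=l-1$ fixes $z(\lambda)$ as well, and changes $w(\lambda)$ by $-4\im\cL(\beta,a_l^0\lambda^l)$. The latter vectors span $\R^d$. This proves the claim.

The map \eqref{subm} remains a submersion for nearby parameters. We solve $\im w(0)=0$ for $d$ of the real coordinates of $a$, let $b$ denote the others, and undo the dilation.
\end{proof}

The theorem of Boggess and Polking \cite{bp} states that for each neighborhood $B$ of $q$ in the pseudoconcave manifold $M$ there is a neighborhood $V$ of $q$ in $X$ to which all continuous CR functions on $B$ extend holomorphically. We need two meromorphic variants. The second is closely related to the removability theorems of \cite{mp}.

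\begin{lemma}\label{ext}
Let $B\subset M$ be a small coordinate ball and $q\in B$.
\begin{enumerate}
\item[(i)] There is a neighborhood of $q$ in $X$ to which every function meromorphic near $B$ extends meromorphically.
\item[(ii)] If $E\subset B$ is closed, definable and of codimension at least three, then every function meromorphic near $B\setminus E$ extends meromorphically to a neighborhood of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the Riemann domain of meromorphy of the function over $\C^n$, and let $\delta$ be its boundary distance. By Levi's theorem $\Omega$ is pseudoconvex, so $-\log\delta$ is plurisubharmonic. By Oka's theorem $\Omega$ is the domain of existence of a holomorphic function. Applying \cite{bp} to that function gives (i).

For (ii), let $q\in E$ and take $r_0$ small in Lemma \ref{discs}. Call $(r,b)$ \emph{good for $p$} if the boundary of $D_{p,r,b}$ misses $E$. The bad parameters form a closed set, which is the projection along the circle $|\lambda|=1$ of finitely many submanifolds of codimension at least three. Hence the good parameters form a dense connected open set. Fix $(r_1,b_1)$ good for $q$. For $p$ near $q$, the boundary of $D_{p,r_1,b_1}$ lies in a fixed compact set $K\subset B\setminus E$.

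Let $p\notin E$ be near $q$, and regard $B\setminus E$ as a subset of $\Omega$. The discs with center $p$ and small $r$ lift to $\Omega$. Join one of them to $D_{p,r_1,b_1}$ through good parameters. By the continuity principle all discs of this path lift to $\Omega$, with center $p$ and boundary in $B\setminus E$. The maximum principle gives $\delta(p)\ge\min_K\delta>0$. So for $p$ close to $q$ the germ at $p$ extends to a ball containing $q$. The extension agrees with the given function near $q$, because $E$ does not disconnect $M$ locally.
\end{proof}

\begin{lemma}\label{div}
Let $S$ be a germ of a complex hypersurface at $q\in M$, and let $I$ be an analytic germ of codimension at least two in $X$. There are points $y\in(S\cap M)\setminus I$ arbitrarily close to $q$ at which $S$ is smooth and $H_yM\not\subset T_yS$.
\end{lemma}

\begin{proof}
Let $S=\{\kappa=0\}$. If $S\cap M$ had codimension at least three in a ball $B$ about $q$, then $\log\kappa$ would be single-valued near $B\setminus S$. By Lemma \ref{ext} it would be meromorphic at $q$, which is impossible because $d\kappa/\kappa$ has nonzero residues. So $S\cap M$ contains a submanifold of codimension one or two. This submanifold is not generic in $X$, hence an open part of it satisfies Lemma \ref{strata}(b), with $\{t=0\}\subset S$. Being generic in $\{t=0\}$, it is not contained in $I\cup\operatorname{Sing}S$.
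\end{proof}

The next lemma makes simple connectivity unnecessary for generic submanifolds. Compare the use of Kerner's theorem in \cite{ns}.

\begin{lemma}\label{rat}
Let $M$ be compact and generic in $\PP^n$. Then $M$ meets every algebraic hypersurface, and every germ of a function which continues meromorphically along all paths in $M$ is rational.
\end{lemma}

\begin{proof}
No function on $M$ is locally the restriction of a continuous strictly plurisubharmonic function. Indeed, a small disc from Lemma \ref{discs} centered at a maximum point would violate the maximum principle. If a homogeneous polynomial $P$ of degree $k>0$ had no zeros on $M$, then $\log(|Z|^k/|P(Z)|)$ would be such a function. This proves the first assertion.

Let $\pi:\C^{n+1}\setminus\{0\}\to\PP^n$ be the projection. By Lemma \ref{ext}(i), all the branches $\varphi_\alpha$ of the given germ at a point $q\in M$ extend to one neighborhood $V$ of $q$. For $Z\in\pi^{-1}(V)$, let $\delta_\alpha(Z)$ be the radius of the largest ball about $Z$ to which the germ of $\varphi_\alpha\circ\pi$ extends meromorphically. If some $\delta_\alpha$ is infinite, the germ is meromorphic on $\PP^n$ and hence rational.

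Otherwise the $\delta_\alpha$ are locally $1$-Lipschitz and locally uniformly bounded away from zero. They satisfy $\delta_\alpha(cZ)=|c|\delta_\alpha(Z)$, and each $-\log\delta_\alpha$ is plurisubharmonic. Therefore $\log|Z|-\log\inf_\alpha\delta_\alpha(Z)$ descends to a continuous strictly plurisubharmonic function on $V$. Its values on $M$ near $q$ do not depend on the choice of $q$, since all branches have been used. This contradicts the first paragraph.
\end{proof}

\section{Infinitesimal automorphisms.}

An \emph{infinitesimal automorphism} of $M$ at $p$ is a germ of a holomorphic vector field $\xi$ whose real part is tangent to $M$. Equivalently,
\begin{equation}\label{kill}
\xi(z)\cdot\rho_z(z,\zeta)+\bar\xi(\zeta)\cdot\rho_\zeta(z,\zeta)=0\quad\text{on }\cM .
\end{equation}
Formal infinitesimal automorphisms are defined by the same equation. The following lemma adapts the method of Segre sets from \cite{ber}, \cite{ber2}.

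\begin{lemma}\label{mero}
Let $M$ be of finite type, and finitely nondegenerate at some point.
\begin{enumerate}
\item[(i)] Each $q\in M$ has neighborhoods $U'\subset U$ in $X$ such that every infinitesimal automorphism at a point of $M\cap U'$ extends meromorphically to $U$.
\item[(ii)] At a point of finite nondegeneracy, every formal infinitesimal automorphism converges.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $(q,\bar q)$ the manifold $\cM$ carries the two foliations $z=\mathrm{const}$ and $\zeta=\mathrm{const}$. Each is spanned by $m$ commuting holomorphic vector fields. Differentiate \eqref{kill} along the first foliation and apply Cramer's rule. We obtain a holomorphic function $\Delta\not\equiv0$ on $\cM$, independent of $\xi$, such that $\Delta\,\xi(z)$ is a linear combination of derivatives of $\bar\xi$ at $\zeta$ with holomorphic coefficients. The projection of $\cM$ to the $z$-space is a submersion, so each derivative of $\xi$ has a similar expression, with a power of $\Delta$ in place of $\Delta$. The conjugate formulas express derivatives of $\bar\xi$ through those of $\xi$.

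For $t\in(\C^m)^s$ let $\Phi_t$ be the composition of $s$ flows, taken alternately along the two foliations. By the criterion for finite type in \cite{ber}, for suitable $s$ the map $t\mapsto\Phi_t(q,\bar q)$ is a submersion to $\cM$ at arbitrarily small points $t=c$. For $p\in M$ near $q$, let $e_p(t,t')$ be the $z$-component of $\Phi_{t'}^{-1}\Phi_t(p,\bar p)$. It is defined on a fixed polydisc $\Pi$, and we choose $c$ with $(c,c)\in\Pi$. Then $e_p(t,t)=p$, and $e_p$ is a submersion at $(c,c)$.

Let $\xi$ be an infinitesimal automorphism at $p$. Moving $p$ slightly, we may assume that $\Delta(p,\bar p)\ne0$. Applying the formulas above at each of the $2s$ steps, we see that $\xi\circ e_p$ extends to a meromorphic map $\Xi$ on $\Pi$. By the identity theorem, $\Xi$ is constant on the fibres of $e_p$ near $(c,c)$. Hence $\Xi=\tilde\xi\circ e_p$ there, where $\tilde\xi$ is meromorphic on a ball $U$ about $q$ which does not depend on $\xi$ or on $p$ near $q$. The segment from $(c,c)$ to the origin lies in $e_p^{-1}(p)\subset e_p^{-1}(U)$, so the identity $\Xi=\tilde\xi\circ e_p$ persists along it. Thus $\xi\circ e_p=\tilde\xi\circ e_p$ near the origin. As $e_p$ has generic rank $n$, we get $\xi=\tilde\xi$.

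For (ii) take $p=q$ and choose $\Delta$ without zeros. The same computation shows that the formal series $\xi\circ e_q$ is the Taylor series of a holomorphic map $\Xi$ on $\Pi$. The rest of the argument is unchanged, and $\tilde\xi$ is now holomorphic.
\end{proof}

\begin{lemma}\label{holo}
If $M$ is pseudoconcave and its Segre map is locally injective, then infinitesimal automorphisms continue holomorphically along all paths in $M$.
\end{lemma}

\begin{proof}
They continue meromorphically by Lemma \ref{mero}. Suppose that the polar hypersurface $S$ of a continuation $\xi$ meets $M$. Since $T_yQ_y=H_yM$, Lemma \ref{div} gives $y\in S\cap M$ with $Q_y\not\subset S$. In coordinates centered at $y$, write $\cM$ as $\zeta''=\Theta(\zeta',z)$, where $\zeta=(\zeta',\zeta'')\in\C^m\times\C^d$. Then \eqref{kill} becomes
\begin{equation}\label{kill2}
\xi(z)\cdot\Theta_z=\bar\xi''(\zeta',\Theta)-\bar\xi'(\zeta',\Theta)\cdot\Theta_{\zeta'} .
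\end{equation}
Choose a small $\zeta_0'$ such that $\bar\xi$ is holomorphic at $(\zeta'_0,\Theta(\zeta'_0,0))$. Let $\lambda_\alpha(z)$ be the Taylor coefficients of $\Theta(\cdot,z)$ at $\zeta_0'$, and let $R\subset\mathcal O_{X,y}$ be the ring of holomorphic functions of finitely many $\lambda_\alpha$. By \eqref{kill2}, $\xi R\subset R$.

The $\lambda_\alpha$ separate points near $y$. By the Noether property, finitely many of them already separate points and generate $R$ as an analytic algebra. Hence $R$ is Noetherian and $\mathcal O_{X,y}$ is its normalization. By Seidenberg's theorem \cite{se}, a derivation of a Noetherian domain containing $\mathbb Q$ preserves its integral closure. Thus $\xi$ is holomorphic at $y$, a contradiction.
\end{proof}

Consider the following condition on a CR submanifold $M'\subset\PP^N$:
\begin{enumerate}
\item[(L)] $M'$ lies in no hyperplane, and each infinitesimal automorphism of $M'$, at any point, is the restriction of a holomorphic vector field on $\PP^N$.
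\end{enumerate}

\begin{proposition}\label{lin}
Let $M'$ be as in Theorem \ref{t1}. If $M'$ is generic, it satisfies \emph{(L)}. If $M'$ is simply connected, it has a projective CR embedding $\iota$ which satisfies \emph{(L)} and of which the given embedding is a rational function.
\end{proposition}

\begin{proof}
Let $\xi$ be an infinitesimal automorphism. In the generic case $\xi$ is rational by Lemmas \ref{holo} and \ref{rat}. Its polar hypersurface misses $M'$, and is therefore empty.

Let $M'$ be simply connected. Then $\xi$ is holomorphic near all of $M'$, and its real flow $g_t$ acts on the germ of $X'$ along $M'$. Hill and Nacinovich \cite{hn} proved that the field $\mathcal K$ of meromorphic functions near a compact pseudoconcave CR manifold is finitely generated, of transcendence degree at most $n$. So the Zariski closure of $M'$ has dimension $n$. Its normalization in $\mathcal K$ contains a neighborhood of $M'$ in $X'$ as an open subset. After resolving singularities we have a projective manifold $Y\supset M'$ with function field $\mathcal K$.

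A holomorphic $1$-form on $Y$ is closed, so it has a primitive near $M'$. This primitive is constant by the maximum principle \cite[Corollary 1.2]{hn}. Hence $H^1(Y,\mathcal O)=0$, and $\operatorname{Pic}Y$ is countable. Let $L$ be very ample on $Y$, and let $V$ be the space of its sections holomorphic near $M'$. By \cite{bp} and Montel's theorem, $V$ is finite-dimensional. It defines an embedding $\iota:M'\to\PP(V^*)$ whose affine coordinates generate $\mathcal K$.

Each $g_t$ is a rational self-map of $Y$, so near $M'$ the bundle $g_t^*L$ is the restriction of a line bundle on $Y$. There are only countably many of these. Hence $g_t^*L\cong L$ near $M'$ for uncountably many $t$. It follows that the closed subgroup
\[
\{(t,T)\in\R\times PGL(V^*):T\circ\iota=\iota\circ g_t\}
\]
has uncountable projection to $\R$. Its Lie algebra therefore contains an element $(1,\Xi)$, and the linear vector field $\Xi$ extends $\iota_*\xi$.
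\end{proof}

\section{Subanalytic invariants of a local equivalence.}

In this section and the next we prove the following local statement.

\begin{proposition}\label{local}
Let $M$ be pseudoconcave. Let $M'\subset\PP^N$ be a compact CR submanifold which satisfies \emph{(L)} and has locally injective Segre map. Then each $q\in M$ has a neighborhood $B\subset M$ such that every local equivalence to $M'$ at a point of $B$ extends meromorphically to a neighborhood of $B$.
\end{proposition}

We may assume that $M$ is somewhere locally equivalent to $M'$, so that Lemma \ref{mero} applies. Take $U'\subset U$ from that lemma, with $U$ a coordinate ball. Choose small concentric balls $B\Subset B_1\subset M\cap U'$ about $q$ in real-analytic coordinates $x$ on $M$. Let $f$ be a local equivalence at $p\in B$. We are free to move $p$ slightly, so we assume that $M$ is finitely nondegenerate at $p$.

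The stabilizer of $M'$ in $PGL_{N+1}(\C)$ is a closed definable subgroup. By (L), its Lie algebra $\mathfrak g$ is the algebra of infinitesimal automorphisms at any point of $M'$. If $\xi$ and $i\xi$ both satisfy \eqref{kill}, then $\xi\cdot\rho_z=0$, so $\xi$ vanishes at the points of finite nondegeneracy. Hence $\mathfrak g\cap i\mathfrak g=0$. Let $A$ be the identity component of the centralizer of $\mathfrak g$ in the stabilizer. It is a definable commutative group, and its Lie algebra $\mathfrak a$ is the center of $\mathfrak g$.

\begin{lemma}\label{group}
There are a connected commutative complex algebraic subgroup $A^\C\supset A$ of $PGL_{N+1}(\C)$ and an isogeny $\chi=(\chi_j)$ of $A^\C$ onto a product of copies of $\C^*$ and $\C$, such that each $\chi_j(A)$ is one of the groups
\[
\text{\emph{(I)} } S^1\subset\C^*,\qquad \text{\emph{(II)} }\R_{>0}\subset\C^*,\qquad \text{\emph{(III)} }\R\subset\C .
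\]
\end{lemma}

\begin{proof}
We first check that $A$ is semialgebraic; for general results of this kind see \cite{pps}. The identity component of the real Zariski closure of $A$ is a product $K\times\R_{>0}^b\times\R^c$ of a compact torus, a split part and a unipotent part. No semialgebraic subset of smaller dimension contains $A$.

The projection of $A$ to $\R_{>0}^b\times\R^c$ is a linear subspace in the coordinates $(\log t,y)$, and it projects onto $\R^c$. If this subspace were proper, one coordinate $t_i$ would be a definable function $e^{\ell(y)}\prod t_j^{\alpha_j}$ of a set of free coordinates, with $\ell$ linear. By (P), $\ell=0$ and the $\alpha_j$ are rational. This would put $A$ in a smaller semialgebraic set, so the projection is onto. Then $A$ determines a definable homomorphism $\R_{>0}^b\times\R^c\to K/(A\cap K)$. It has a limit at infinity along each coordinate subgroup, so it is trivial. Closed subgroups of $K$ are algebraic, and we conclude that $A=K\times\R_{>0}^b\times\R^c$.

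The inclusion of $A$ now extends to an algebraic homomorphism from $(\C^*)^{\dim K+b}\times\C^c$ to $PGL_{N+1}(\C)$. Since $\mathfrak a\cap i\mathfrak a=0$, its kernel has finite order $e$. Let $A^\C$ be its image, and let $\chi$ send the image of $g$ to $g^e$.
\end{proof}

Next we separate from $f$ a factor with values in $A^\C$. Let $J^k$ be the variety of $k$-jets at $0$ of holomorphic maps $\C^n\to\PP^N$. The coordinates of $U$ allow us to regard $j^kf(z)$ as a point of $J^k$.

For large $k$ and all $z$ near $p$, this point has trivial stabilizer in $PGL_{N+1}(\C)$. Indeed, let $F$ be a lift of $f$ to $\C^{N+1}$. If a matrix $T$ fixes $j^kf(z)$, then $TF\wedge F$ vanishes to order $k$ at $z$. The components of $TF\wedge F$ lie in a fixed finite-dimensional space of functions, in which the orders of vanishing of nonzero elements are locally bounded. So $TF\wedge F\equiv0$ for large $k$. Then $T$ is scalar, because the image of $f$ lies in no hyperplane.

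Let $Y\subset J^k$ be the Zariski closure of the set of jets $a\cdot j^kf(z)$, with $a\in A^\C$ and $z$ near $p$. It is irreducible, and $A^\C$ acts on it generically freely. By Rosenlicht's theorem \cite{ro}, the rational quotient by a connected solvable linear algebraic group has a rational section. So there is an equivariant rational map $\tau:Y\dashrightarrow A^\C$. Its domain of definition is invariant, and hence contains $j^kf(p)$ after a small move of $p$. Set
\[
h=\tau(j^kf),\qquad \psi=h^{-1}\cdot f .
\]
We write $\psi$ in an affine chart. According to the type of $\chi_j$, define
\[
\begin{array}{lll}
\text{(I)}&\omega_j=d\log\chi_j(h),&v_j=|\chi_j(h)|,\\[2pt]
\text{(II)}&\omega_j=d\log\chi_j(h),&v_j=\chi_j(h)/|\chi_j(h)|,\\[2pt]
\text{(III)}&\omega_j=d\chi_j(h),&v_j=\im\chi_j(h).
\end{array}
\]
Let $u$ be the holomorphic vector function formed by $\psi$ and the coefficients of the $\omega_j$, and let $v=(v_j)|_M$. Replacing $f$ by $a\circ f$, $a\in A$, replaces $h$ by $ah$ and does not change $(u,v)$.

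The forms $\omega_j$ are closed and $\chi$ is a covering. Hence, if $u$ continues holomorphically along a path in $B$, so do $h$ and $f=h\cdot\psi$, and $v$ continues real-analytically. We call the germs of $(u,v)$ obtained in this way \emph{branches}.

\begin{lemma}\label{finite}
The graphs over $B$ of all branches lie in one closed definable set $\Gamma$ with $\dim\Gamma\le\dim M$.
\end{lemma}

\begin{proof}
Embed $\PP^N$ real-algebraically in a Euclidean space. Let $\mathcal T$ be a tubular neighborhood of $M'$ there, with an analytic retraction $r$ onto $M'$. For a map $g:M\to M'$, let $J^lg(x)$ be its real $l$-jet, with coordinates $(x,y^i_\alpha)$, $|\alpha|\le l$. Let $\mathcal R_l$ be the ring of polynomials in the $y^i_\alpha$, $1\le|\alpha|\le l$, with coefficients real-analytic on $B_1\times\mathcal T$. Put $\mathcal R=\bigcup\mathcal R_l$.

Let $B_p$ be a small ball about $p$. Let $\mathcal I\subset\mathcal R$ be the ideal of functions vanishing on the jets of $a\circ f$ at $x$, for all $(a,x)\in A\times B_p$. It is stable under total derivatives. The ring $\mathcal R/\mathcal I$ consists of analytic functions on the connected manifold $A\times B_p$, so it has a field of fractions $\mathbb K$. Let $T_l$ be the $\mathbb K$-vector space of solutions $(V^i_\alpha)_{|\alpha|\le l}$ of
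\begin{equation}\label{tang}
\sum V^i_\alpha\,\frac{\partial\phi}{\partial y^i_\alpha}=0,\qquad\phi\in\mathcal I\cap\mathcal R_l .
\end{equation}
We claim that
\begin{equation}\label{bound}
\dim T_l\le\dim A\quad\text{for all } l.
\end{equation}

An element of $T_l$ defines a derivation from $\mathcal R_l/(\mathcal I\cap\mathcal R_l)$ to $\mathbb K$. In characteristic zero it extends to a derivation of $\mathbb K$. Since $\mathcal R$ is a polynomial ring over $\mathcal R_l$, we obtain an infinite vector $(V_\alpha^i)$ which satisfies \eqref{tang} for all $\phi\in\mathcal I$. Extend a basis of $T_l$ in this way. By Baire's theorem there is a point $(a,x_0)\in A\times B_p$ at which all the entries are defined and the vectors remain independent. Evaluation at this point gives $\dim T_l$ linearly independent formal series
\[
V=\sum_\alpha V_\alpha\,(x-x_0)^\alpha/\alpha! .
\]
Because $\mathcal I$ is stable under total derivatives, each $V$ formally solves the linearization at $g=a\circ f$ of every equation in $\mathcal I$.

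We use three groups of equations in $\mathcal I$. The equation $g=r(g)$ shows that $V$ is tangent to $M'$. The tangential Cauchy--Riemann equations are linear in an affine chart of $\PP^N$, and they show that the components of $V$ in such a chart are formal CR functions. Therefore $V\circ g^{-1}$ is the real part of a formal infinitesimal automorphism of $M'$ at $g(x_0)$. By Lemma \ref{mero}(ii) and (L), this automorphism belongs to $\mathfrak g$.

For the third group, let $\xi'\in\mathfrak g$. By Lemma \ref{mero}(i), $f^*\xi'=\eta/\kappa$, where the vector field $\eta$ and the function $\kappa\not\equiv0$ are holomorphic on $U$. The field $\re(\bar\kappa\eta)$ is analytic and tangent to $M$ on $B_1$. Since $A$ centralizes $\mathfrak g$, the equation
\[
dg(\re(\bar\kappa\eta))=|\kappa|^2\,(\re\xi')\circ g
\]
belongs to $\mathcal I$. Its linearization says that $V\circ g^{-1}$ commutes with $\re\xi'$. Hence $V\circ g^{-1}$ comes from $\mathfrak a$, which proves \eqref{bound}.

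Now take $l=k+1$. Choose $\phi_1,\dots,\phi_c\in\mathcal I\cap\mathcal R_l$ which give a maximal independent subsystem of \eqref{tang}, and a $c\times c$ minor $\Delta\notin\mathcal I$ of that subsystem. Let
\[
P=\{x\in B,\ y_0\in M',\ \phi_1=\dots=\phi_c=0,\ \Delta\ne0\}.
\]
By \eqref{bound}, $\dim P\le\dim M+\dim A$. The set $P$ is definable, because $\overline B\times M'$ is compact and the equations are polynomial in the remaining variables.

Since $M$ is generic, the holomorphic $l$-jet of a map is a definable function of its real $l$-jet along $M$. So $(u,v)$ is given by a definable function $\Psi$ of the real $l$-jet, wherever $\tau$ is defined. Let $\Gamma$ be the closure of the set of points over which the map $(x,\Psi)$ on $P$ has a nonempty fibre of dimension at least $\dim A$. Then $\dim\Gamma\le\dim M$.

Consider a branch $(u,v)$ and a corresponding continuation $g$ of $f$. By the identity theorem, the $\phi_i$ vanish on $J^l(a\circ g)(x)$ for all $a$ and $x$, while $\Delta$ does not vanish there identically. Also $h=\tau(j^kg)$ on a dense open set. So for $x$ in a dense set, the jets $J^l(a\circ g)(x)$ lie in $P$ for all $a$ in a nonempty open subset of $A$. These jets are distinct, since $\tau$ is equivariant, and $\Psi$ takes the value $(u,v)(x)$ on all of them. Thus $(x,u(x),v(x))\in\Gamma$ for such $x$, and by continuity for all $x$.
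\end{proof}

\section{Continuation along $M$.}

We now finish the proof of Proposition \ref{local}. Call a closed nowhere dense definable set $E\subset B$ \emph{admissible} if every branch at a point of $B\setminus E$ continues along all paths in $B\setminus E$.

\medskip\noindent
1. \emph{An admissible set exists.} Take an analytic cell decomposition compatible with $\Gamma$. Over each open cell of $B$, the set $\Gamma$ is a finite union of disjoint graphs of definable analytic maps, which we call sheets. A branch at a point of the cell coincides locally with a sheet. The $u$-component of that sheet is CR on an open set, hence on the whole cell, and so it extends holomorphically to a neighborhood of the cell. Thus the complement $E_1$ of the open cells is admissible.

Let $\mu$ bound the number of sheets. Distinct germs remain distinct at nearby points, so there are at most $\mu$ branches at any point of $B$. If $E$ is admissible, the union of the graphs of the branches over $B\setminus E$ is definable. Indeed, it is the closure, over $B\setminus E$, of the union of those sheets which are branches.

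\medskip\noindent
2. \emph{Generic strata are removable.} Let $E$ be admissible. Let $\Sigma$ be a cell which is open in $E$, of codimension one or two in $M$, and generic in $X$. After subdividing $\Sigma$ and discarding cells of smaller dimension, we may assume that a fixed coordinate vector $\mathbf e$ is nowhere tangent to $\Sigma$. The values of the branches at $y\pm s\mathbf e$, for $y\in\Sigma$ and small $s>0$, are given by finitely many definable functions of $(y,s)$. Apply (P) to these functions, and let $y_0\in\Sigma$ lie outside the exceptional sets.

Near $y_0$ the points $y+s\mathbf e$ form a generic submanifold $W$, which $\Sigma$ divides into two halves. On the half $s>0$, each branch has a convergent expansion
\[
u(y+s\mathbf e)=\sum_{j\ge j_0}u_j(y)s^{j/e}.
\]
Since $\Sigma$ is generic, the vectors $\partial z/\partial y_i$ span $\C^n$ over $\C$. Hence there are analytic complex-valued functions $c_i(y,s)$ such that
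\[
\partial_su=\sum c_i\,\partial_{y_i}u
\]
for every holomorphic $u$. This equation holds separately for each class of exponents modulo $\mathbb Z$. If $u_js^{j/e}$ is the lowest nonzero term of a class, then the coefficient of $s^{j/e-1}$ shows that $j=0$. So only nonnegative integer exponents occur. Thus $u$ extends to a real-analytic CR function on $W$ near $y_0$, and then holomorphically to a neighborhood of $y_0$. The same holds for the half $s<0$.

There are finitely many branches, and each local component of $B\setminus E$ at $y_0$ contains one of the two halves. Hence all branches near $y_0$ extend holomorphically to one neighborhood of $y_0$.

By Lemma \ref{strata}, this applies to $E_1$ outside a definable set of codimension two. So there is an admissible set $E_2$ of codimension at least two. Apply the same argument to $E_2$. We get a closed definable set $E_3$ of codimension at least three such that, at each point of $E_2\setminus E_3$, either all branches extend holomorphically or $E_2$ is as in Lemma \ref{strata}(b).

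\medskip\noindent
3. \emph{Along a complex hypersurface, $f$ is meromorphic on a finite cover.} Suppose that $E_2=\Sigma=M\cap\{t=0\}$ near $y_0$, as in Lemma \ref{strata}(b). Choose holomorphic coordinates $(t,z')$. Put $t=s^e$ with $e=\mu!$, and let $\widetilde M$ be the preimage of $M$ in the $(s,z')$-space. Since $dt|_{HM}\ne0$, it is a generic real-analytic submanifold with coordinates $(s,y)$, $y\in\Sigma$. Each branch $(u,v)$ is single-valued on $\widetilde M\setminus\{s=0\}$. It is definable near $y_0$, being continuous and given by sheets over the open cells.

Averaging over the $e$-th roots of unity, write $u=\sum_{j=0}^{e-1}s^ju_j$. Here the $u_j$ are single-valued definable real-analytic CR functions on $M\setminus\Sigma$. By the {\L}ojasiewicz inequality, $|u_j|+|du_j|\le C|t|^{-K}$ near $y_0$ for some integer $K$. Therefore $t^{K+2}u_j$ is a CR function of class $C^1$ on $M$, and it extends holomorphically by \cite{bp}. So $u$ is meromorphic in $(s,z')$, with poles only on $\{s=0\}$.

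Each closed form $\omega_j$ consequently has a primitive
\[
\varphi=\lambda\log s+s^{-\nu}\beta(s,z'),
\]
where $\lambda\in\C$, $\nu\ge0$ is an integer, $\beta$ is holomorphic, and $\beta(0,\cdot)\not\equiv0$ if $\nu>0$. In the latter case $\beta\not\equiv0$ on $\Sigma$, because $\Sigma$ is generic in $\{s=0\}$, and we fix $y\in\Sigma$ with $\beta(y)\ne0$. We choose the constant of integration so that $\chi_j(h)=e^\varphi$ for types I and II, and $\chi_j(h)=\varphi$ for type III. We now use that $v_j$ is single-valued and definable, testing it on the rays $\arg s=\mathrm{const}$, $y=\mathrm{const}$ in $\widetilde M$.

\begin{enumerate}
\item[(I)] Here $v_j=e^{\re\varphi}$. If $\nu>0$, it grows exponentially on some ray, contrary to (P). So $\nu=0$. Single-valuedness gives $\lambda\in\R$, and then (P) gives $\lambda\in\mathbb Q$.
\item[(II)] Here $v_j=e^{i\im\varphi}$. It has a limit along each ray, so $\im\varphi$ is bounded on each ray. This forces $\nu=0$ and $\lambda\in\R$. Single-valuedness gives $\lambda\in\mathbb Z$.
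\item[(III)] Here $\im(\lambda\log s)=v_j-\im(s^{-\nu}\beta)$. This function is single-valued, so $\re\lambda=0$. It is definable, so $\im\lambda=0$.
\end{enumerate}

Thus the multiplicative components of $\chi(h)$ are rational powers of $s$ times units, and the additive components are meromorphic. As $\chi$ is an isogeny, $h$ becomes meromorphic in $(s,z')$ when $e$ is replaced by a multiple. So does the continuation $h\cdot\psi$ of $f$. We denote this meromorphic map by $F$.

\medskip\noindent
4. \emph{The map $F$ descends to the $(t,z')$-space.} The indeterminacy set of $F$ has codimension at least two, so $F$ is holomorphic at some point $y_1\in\Sigma$. Near $y_1$ it maps $\widetilde M$ into $M'$. Let $\sigma$ be the multiplication of $s$ by an $e$-th root of unity. The Segre varieties of $\widetilde M$ satisfy $\widetilde Q_{\sigma w}=\widetilde Q_w$. Therefore, for $w$ near $y_1$,
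\[
F(\widetilde Q_w)\subset Q'_{F(w)}\cap Q'_{F(\sigma w)} .
\]
For $w$ in a dense open subset of $\widetilde M$, the map $F$ is a local equivalence at $w$, so the left side has dimension $m$. Then the two Segre varieties on the right coincide. The Segre map of $M'$ is locally injective, so $F(\sigma w)=F(w)$. By the identity theorem $F\circ\sigma=F$. Hence $F$ is a meromorphic map of $(t,z')$ near $y_0$.

\medskip\noindent
5. \emph{Conclusion.} The sets $B\setminus E_2$ and $V\setminus E_2$, for balls $V\subset B$, are connected. So Steps 2--4 show that $f$ continues meromorphically along all paths in $B\setminus E_3$. This set is simply connected, and the continuation is single-valued. Lemma \ref{ext}(ii), applied to the affine coordinates of $f$, extends it to a neighborhood of $B$. Proposition \ref{local} is proved.

\begin{proof}[Proof of Theorem \ref{t1}]
By Proposition \ref{lin}, it suffices to prove (1) when $M'$ satisfies (L). Cover the path by finitely many of the neighborhoods $B$ of Proposition \ref{local}, which do not depend on $f$. A meromorphic continuation of $f$ is a local equivalence on a dense open subset of its domain in $M$. So the proposition can be applied in these neighborhoods successively.

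For (2), represent a continuation $g$ by a holomorphic map $G$ to $\C^{n+1}$ whose components have no common factor. The function
\[
\mathcal J=\det(G,\partial_1G,\dots,\partial_nG)
\]
is nonzero exactly where $g$ is holomorphic and locally biholomorphic. Suppose that $\mathcal J$ vanishes at a point of $M$. By Lemma \ref{div}, it vanishes at a point $y\in M$ where $g$ is holomorphic.

Ebenfelt and Son \cite{es} proved that a holomorphic map of generic full rank between generic submanifolds of $\C^n$ of equal dimension is CR transversal if the source is of finite type. This means that near $(y,\bar y)$ we have $\rho'(g(z),\bar g(\zeta))=a(z,\zeta)\rho(z,\zeta)$ with an invertible matrix $a$. Hence $Q_w=g^{-1}(Q'_{g(w)})$ near $y$. Since the Segre map of $M$ is locally injective, $g$ is injective near $y$, and so it is biholomorphic there. This contradicts $\mathcal J(y)=0$.
\end{proof}

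\section{Pseudoconcave submanifolds of projective space.}

\begin{proof}[Proof of Theorem \ref{t2} and Corollary \ref{c}]
By Theorem \ref{t1}(1) and Lemma \ref{rat}, $f$ is rational. This proves (a).

For (b) we argue with the Jacobian, as in \cite{hs}. Represent $f$ by homogeneous polynomials of degree $k$ without a common factor. Their Jacobian determinant has degree $(n+1)(k-1)$. By Euler's identity, it equals $k\mathcal J$ up to sign in each standard affine chart. So it has no zeros on $M$, by Theorem \ref{t1}(2). Lemma \ref{rat} now gives $k=1$. The image $f(M)$ is open and closed in $M'$, and hence equals $M'$.

A hypersurface with nondegenerate indefinite Levi form is pseudoconcave and has locally injective Segre map, so the corollary is a special case of (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{t1}(1) and the monodromy theorem, the affine coordinates of $f$ are meromorphic functions near $M$. The field of such functions has transcendence degree at most $n$ by \cite{hn}. It also contains the affine coordinates of the projective space in which $M$ lies. Hence the Zariski closure of the graph of $f$ has dimension $n$.
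\end{proof}

\end{document}
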